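\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Witt Kodaira vanishing by reduction modulo $p$]
{Witt Kodaira vanishing by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\underline{p}}
\newcommand{\ru}[1]{\lceil #1\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's vanishing theorems of Kodaira and
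Kawamata--Viehweg type for Witt canonical sheaves. The method is to reduce
modulo $p$ and apply Serre vanishing. It needs neither duality for
de Rham--Witt sheaves nor a covering trick, and it yields the relative theorem
for $\Q$-divisors without inverting $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Raynaud showed that an ample invertible sheaf $A$ on a smooth projective
variety of characteristic $p>0$ need not satisfy Kodaira vanishing
\cite{Ray78}. By Serre's theorem, its Frobenius pullbacks $A^{p^n}$ do satisfy
it for large $n$. Tanaka \cite{Tan22} discovered that this implies a vanishing
theorem for $A$ itself, once the canonical sheaf is replaced by the top term of
the de Rham--Witt complex. Our aim is to give a short proof of his two main
theorems. Throughout, $X$ is a smooth connected scheme of finite type and of
dimension $N$ over a perfect field $k$ of characteristic $p>0$.

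\begin{thm}[cf.\ Theorem \ref{t-Kodaira}, Theorem \ref{t-minus}]\label{main1}
Suppose that $X$ is projective over $k$. For an ample invertible sheaf $A$
with Teichm\"uller lift $\underline A$, we have
\begin{enumerate}
\item $H^i(X,W\Omega_X^N\otimes_{W\MO_X}\underline A)=0$ for $i>0$;
\item $H^j(X,\underline A^{-1})\otimes_\Z\Q=0$ for $j<N$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{Tan22}. The same method proves the version for
$\Q$-divisors \cite[Theorem 1.3]{Tan22}, in the following sharper form.

\begin{thm}[cf.\ Theorem \ref{t-KV}, Theorem \ref{t-minus}]\label{main2}
Suppose that $f:X\to Y$ is a projective morphism of $k$-schemes of finite type,
and that $A$ is an $f$-ample $\Q$-divisor whose fractional part has simple
normal crossing support. Then
\begin{enumerate}
\item $R^if_*\sHom_{W\MO_X}(W\MO_X(-A),W\Omega_X^N)=0$ for $i>0$;
\item when $Y=\Spec k$, a power of $p$ kills $H^j(X,W\MO_X(-A))$ for $j<N$.
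\end{enumerate}
\end{thm}

\begin{rem}
Tanaka proves Theorem \ref{main2}(1) when the denominators of $A$ are prime to
$p$, and after tensoring with $\Q$ in general. He leaves open whether the
tensor product is needed \cite[Remark 1.5]{Tan22}. Lemcke \cite{Lem23} removed
it when $Y=\Spec k$ and $A$ has simple normal crossing support. We know of no
earlier proof for arbitrary $Y$.
\end{rem}

\begin{rem}
The normal crossing hypothesis can also be removed, by quoting a finiteness
lemma of Gabber. This is done in Subsection \ref{ss-general}, which is not used
in the proofs of the two theorems above.
\end{rem}

\subsection{Description of proofs}

\subsubsection{Invertible sheaves}

The reduction of $W\Omega_X^N$ modulo $p$ is the limit of the sheaves
$(F_X^n)_*\Omega_X^N$ along the Cartier operator. At finite level, and after
twisting by $\underline A$, this is expressed by exact sequences
\begin{equation}\label{e-intro}
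0\to M_n\to M_{n+1}\to G_n\to0,
\end{equation}
where $M_n=W_n\Omega_X^N\otimes\underline A$ and
$G_n=(F_X^n)_*(\Omega_X^N\otimes A^{p^n})$. For large $n$, Serre vanishing
shows that $G_n$ has no higher cohomology and that its sections lift to
$G_{n+1}$. A formal lemma (Lemma \ref{l-key}) then shows that
$\varprojlim M_n$ has no higher cohomology. This works over any affine base, so
the relative case needs no further argument.

\subsubsection{$\Q$-divisors}

We take $M_n=\sHom(W\MO_X(-A),W_n\Omega_X^N)$ and regard it as a sheaf of
rational forms. A computation with orders of poles gives (\ref{e-intro}) with
$G_n=(F_X^n)_*(\Omega_X^N(\ru{p^nA}))$ (Proposition \ref{p-twisted}). Thus only
integral divisors remain modulo $p$, whatever the denominators of $A$, and the
same lemma applies on $X$ itself.

\subsection{Earlier work}

Tanaka's proof of Theorem \ref{main1}(1) uses Ekedahl's theorem that
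$W_n\Omega_X^N$ is dualising \cite{Eke84}, together with Grothendieck duality
on $W_nX$. His relative version also requires the cohomology of the kernels of
$W_{n+1}\Omega_X^N\to W_n\Omega_X^N$, which he controls through the sheaves
$B_n\Omega_X^r$ and $Z_n\Omega_X^r$. For $\Q$-divisors he extends the base
field, constructs a Kawamata cover, and proves splitting and comparison
theorems for these morphisms. Lemcke's approach \cite{Lem22,Lem23} to the
absolute case is to deduce (1) from the cohomology of $W\MO_X(-p^nA)$ by
duality. It also rests on Ekedahl's theorem, and his integral statement uses
Tanaka's covers and a duality over the Cartier--Dieudonn\'e ring. None of these
steps occurs below. From de Rham--Witt theory we use only the basic identities
and four local statements of \cite{Ill79}, listed in Subsection \ref{ss-DRW}.

Several of our ingredients have precedents. The shift of indices in
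Lemma \ref{l-key} is a formal counterpart of Tanaka's untwisting by Frobenius.
The sequence (\ref{e-intro}) is dual to a Verschiebung sequence, and such
sequences are obtained by duality in \cite{Tan22,Lem23}; here we check it
directly. Baudin \cite{Bau25} studies $W\Omega_X^N$ through limits along the
Cartier operator and finiteness results for Cartier modules. Lifting sections
by applying Serre vanishing to the kernel of the Cartier operator is a standard
device (cf.\ \cite{Sch14}). Finally, part (2) of both theorems already has a
short proof in \cite{Tan22}, and we include that argument for completeness.

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}

The following conventions are in force.

\begin{enumerate}
\item $K$ is the function field of $X$, and $F_X$ is the absolute Frobenius.
The functor $(F_X)_*$ changes module structures, but not the underlying sheaves
of abelian groups.
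\item We put $\omega:=\Omega_X^N$ and $\omega_n:=W_n\Omega_X^N$, so that
$\omega_0=0$, $\omega_1=\omega$ and $W\Omega_X^N=\varprojlim\omega_n$.
\item $C:(F_X)_*\omega\to\omega$ is the Cartier operator, a surjection of
$\MO_X$-modules. On rational forms it satisfies $C(a^p\xi)=aC(\xi)$, and it
fixes every form $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_N}{z_N}$.
\item We write $\underline a:=(a,0,0,\dots)$. If an invertible sheaf $L$ has
transition functions $g_{ij}$, its \emph{Teichm\"uller lift} $\underline L$ is
the invertible $W\MO_X$-module with transition functions $\underline{g_{ij}}$.
\item For a $\Q$-divisor $D$, we denote the round-up by $\ru D$ and the
fractional part by $\{D\}$. We call $D$ \emph{$f$-ample} if a positive multiple
is an $f$-ample integral divisor.
\end{enumerate}

\subsection{De Rham--Witt complex}\label{ss-DRW}

Here we state what we need from \cite[Ch.~I]{Ill79} and deduce the untwisted
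form of (\ref{e-intro}).

Each $\omega_n$ is a $W_n\MO_X$-module, and there are additive maps
$R,F:\omega_{n+1}\to\omega_n$ and $V:\omega_n\to\omega_{n+1}$. The transition
map $R$ is linear and surjective, and it commutes with $F$ and $V$. For a Witt
vector $w$ and a form $\eta$, we have
\[
VF=p,\qquad F(w\eta)=F(w)F(\eta),\qquad V(w)\eta=V(wF(\eta)).
\]
Since $X$ is smooth of dimension $N$, the following hold.
\begin{enumerate}
\item[(a)] $CF=R$ as maps $\omega_2\to\omega_1$
\cite[I, Proposition 3.3]{Ill79}.
\item[(b)] Multiplication by $p$ on $\omega_{n+1}$ factors as $\up R$, where
$\up:\omega_n\to\omega_{n+1}$ is injective \cite[I, Proposition 3.4]{Ill79}.
\item[(c)] $F:\omega_{n+1}\to\omega_n$ is surjective
\cite[I, Proposition 3.7(b)]{Ill79}.
\item[(d)] The kernel of $F^n:\omega_{n+1}\to\omega_1$ is $V\omega_n$
\cite[I, Proposition 3.11]{Ill79}.
\end{enumerate}
As $R$ is surjective, $\up$ is $W\MO_X$-linear and $R\up=\up R=p$.

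\begin{prop}\label{p-basic}
For $n\geq0$, there are exact sequences of $W\MO_X$-modules
\[
0\to\omega_n\xrightarrow{\ \up\ }\omega_{n+1}\xrightarrow{F^n}
(F_X^n)_*\omega\to0.
\]
They are compatible with the transition maps $R$, $R$ and $C$ on the three
terms.
\end{prop}

\begin{proof}
By (c), $F^n$ is surjective. By (d), (c) and (b), its kernel is
\[
V\omega_n=VF\omega_{n+1}=p\,\omega_{n+1}=\up\,\omega_n.
\]
For $n\geq1$, (a) gives $CF^n=RF^{n-1}=F^{n-1}R$ on $\omega_{n+1}$.
\end{proof}

\section{Witt divisorial sheaves}\label{s-div}

This section extends Proposition \ref{p-basic} to a twist by a $\Q$-divisor.
It is not needed for Theorem \ref{main1}(1).

\begin{dfn}[{\cite[Definition 3.1]{Tan22}}]
For a $\Q$-divisor $D$, the sections of $W\MO_X(D)$ over a non-empty open set
$U$ are the vectors $(w_0,w_1,\dots)\in W(K)$ such that $\dv(w_j)+p^jD\geq0$ on
$U$ whenever $w_j\neq0$. Vectors of length $n$ define $W_n\MO_X(D)$.
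\end{dfn}

These sheaves are $W\MO_X$-modules, by the weighted homogeneity of Witt
addition and multiplication. Recall that
$\underline g\,(w_j)_j=(g^{p^j}w_j)_j$ and $F((w_j)_j)=(w_j^p)_j$. If $D$ is
integral with local equation $g$, then locally
$W\MO_X(D)=\underline g^{-1}W\MO_X$. So in this case $W\MO_X(D)$ is the
Teichm\"uller lift of $\MO_X(D)$.

Let $\omega_{n,K}$ be the generic stalk of $\omega_n$. It is a $W_n(K)$-module.

\begin{lem}\label{l-regular}
The sheaf $\omega_n$ is a subsheaf of the constant sheaf $\omega_{n,K}$; we
call its sections \emph{regular}. Moreover:
\begin{enumerate}
\item $\eta\in\omega_{n,K}$ is regular at a point if and only if $\up\eta$ is;
\item $V^n\xi=\up^nC^n\xi$ for $\xi\in\omega_{1,K}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\omega$ embeds in its generic stalk, so does $\omega_n$, by
Proposition \ref{p-basic} and induction. If $\up\eta$ is regular at $x$, then
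it lies in the kernel of $F^n$ on $\omega_{n+1,x}$, which is
$\up\,\omega_{n,x}$. As $\up$ is injective, (1) follows. For (2), write
$\xi=F^n\zeta$ with $\zeta\in\omega_{n+1,K}$. Then $C^n\xi=R^n\zeta$ by
Proposition \ref{p-basic}, and $V^n\xi=p^n\zeta=\up^nR^n\zeta$.
\end{proof}

\begin{prop}\label{p-twisted}
Let $A$ be any $\Q$-divisor on $X$, and put
\[
M_n:=\sHom_{W\MO_X}(W\MO_X(-A),\omega_n).
\]
For $n\geq0$, there are exact sequences
\[
0\to M_n\xrightarrow{\ \up\ }M_{n+1}\xrightarrow{F^n}
(F_X^n)_*\bigl(\omega(\ru{p^nA})\bigr)\to0,
\]
compatible with the transition maps $R$, $R$ and $C$.
\end{prop}

\begin{proof}
Outside $\Supp A$ we have $W\MO_X(-A)=W\MO_X$, so there a homomorphism
$\varphi\in M_n(U)$ is multiplication by $\varphi(1)$. Since
$\omega_n\subset\omega_{n,K}$, the same formula holds on all of $U$. Hence
\[
M_n(U)=\left\{\eta\in\omega_{n,K}\ \middle|\
\begin{array}{l}
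w\eta\text{ is regular for every local}\\
\text{section $w$ of }W\MO_X(-A)|_U
\end{array}\right\}.
\]
We restrict the generic stalk of Proposition \ref{p-basic} to these subsheaves.
By Lemma \ref{l-regular}(1), the kernel of $F^n$ on $M_{n+1}$ is $\up M_n$. It
remains to prove that the image is $\omega(\ru{p^nA})$.

\smallskip
\emph{Step 1: the image is contained in $\omega(\ru{p^nA})$.}
Take $\eta\in M_{n+1}(U)$ and a local section $a$ of $\MO_U(-\ru{p^nA})$. Then
$V^n(\underline a)$ is a section of $W\MO_X(-A)$, so
\[
V^n(\underline a)\,\eta=V^n(aF^n\eta)=\up^nC^n(aF^n\eta)
\]
is regular. By Lemma \ref{l-regular}(1), so is $C^n(aF^n\eta)$.

Suppose that $F^n\eta$ is not a section of $\omega(\ru{p^nA})$ at the generic
point of a prime divisor $P\subset U$. At a smooth closed point of $P$, choose
regular parameters $z_1,\dots,z_N$ with $P=\{z_1=0\}$. The form
$\lambda:=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_N}{z_N}$ has a simple pole
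along $P$. Hence $\lambda=aF^n\eta$ for a section $a$ of $\MO_X(-\ru{p^nA})$ at
the generic point of $P$. But $C^n\lambda=\lambda$ is not regular there, a
contradiction.

\smallskip
\emph{Step 2: every section $\xi$ of $\omega(\ru{p^nA})$ lifts locally.}
On a small open set $U$, write $\ru{p^nA}=\dv(g)$ and $g\xi=R^n\theta$ with
$\theta\in\omega_{n+1}(U)$. By (c) of Subsection \ref{ss-DRW}, there is
$\zeta\in\omega_{2n+1,K}$ with $F^n\zeta=\underline g^{-1}\theta$. The form
$\eta:=R^n\zeta\in\omega_{n+1,K}$ satisfies $F^n\eta=\xi$. For a local section
$w=(w_j)_j$ of $W\MO_X(-A)|_U$, we have
\[
\up^n(w\eta)=p^nw\zeta=V^nF^n(w\zeta)
=V^n\bigl(F^n(w)\,\underline g^{-1}\,\theta\bigr).
\]
Only the components of $F^n(w)\underline g^{-1}$ of index $j\leq n$ act on
$\theta$, and they are $(w_j^{p^{n-j}}/g)^{p^j}$. These functions are regular:
if $w_j\neq0$, then $p^{n-j}\dv(w_j)$ is integral and at least $p^nA$, hence at
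least $\ru{p^nA}$. So $w\eta$ is regular by Lemma \ref{l-regular}(1), and
$\eta\in M_{n+1}(U)$.
\end{proof}

\section{Vanishing theorems}

We treat invertible sheaves in Subsection \ref{ss-Kodaira} and $\Q$-divisors in
Subsection \ref{ss-KV}. In both cases the vanishing of higher direct images
comes from Lemma \ref{l-key}.

\subsection{Kodaira vanishing}\label{ss-Kodaira}

We begin with the standard Milnor sequence (cf.\ \cite[Lemma 1.5.1]{CR12}).

\begin{lem}\label{l-Milnor}
Let $\{E_n\}$ be a projective system of abelian sheaves on $X$. Assume that,
for every affine open set $U$, we have $H^i(U,E_n)=0$ for all $i>0$ and all
$n$, and $\{E_n(U)\}$ is Mittag--Leffler. Then there are exact sequences
\[
0\to{\varprojlim}^1H^{i-1}(X,E_n)\to H^i(X,\varprojlim E_n)\to
\varprojlim H^i(X,E_n)\to0.
\]
\end{lem}

\begin{proof}
A product of flasque resolutions of the $E_n$ is exact on sections over affine
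open sets, so it is a flasque resolution of $\prod E_n$. Thus
$H^i(X,\prod E_n)=\prod H^i(X,E_n)$. Writing $R$ for the transition maps, the
sequence
\[
0\to\varprojlim E_n\to\prod E_n\xrightarrow{1-R}\prod E_n\to0
\]
is exact over affine open sets by the Mittag--Leffler condition. Take its
cohomology.
\end{proof}

\begin{lem}\label{l-key}
Let $\{M_n\}_{n\geq0}$ and $\{G_n\}_{n\geq0}$ be projective systems of abelian
sheaves on $X$ with $M_0=0$. Let
\[
0\to M_n\xrightarrow{\ \iota\ }M_{n+1}\to G_n\to0
\]
be exact sequences compatible with the transition maps. Assume that there is
$t\geq0$ such that, for $U=X$ and for every affine open set $U$,
\begin{enumerate}
\item[(i)] $H^i(U,G_n)=0$ for $i>0$ and $n\geq t$;
\item[(ii)] $G_{n+1}(U)\to G_n(U)$ is surjective for $n\geq t$.
\end{enumerate}
Then $H^i(X,\varprojlim M_n)=0$ for $i>0$.
\end{lem}

\begin{proof}
Suppose first that $t=0$. By (i) and induction on $n$, we have $H^i(U,M_n)=0$
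for $i>0$. In particular the given sequences are exact on sections over $U$. By
(ii), the snake lemma and induction, $M_{n+1}(U)\to M_n(U)$ is surjective.
Lemma \ref{l-Milnor} gives the assertion.

In general, put $M'_n:=M_{n+t}/\iota^nM_t$. Since $\iota$ commutes with the
transition maps $R$, these sheaves form a projective system. We have $M'_0=0$
and compatible exact sequences
\[
0\to M'_n\xrightarrow{\ \iota\ }M'_{n+1}\to G_{n+t}\to0,
\]
so the first case applies to $\{M'_n\}$. As
$R^t\iota^nM_t\subset\iota^nM_0=0$, the map $R^t$ factors as
$M_{n+t}\to M'_n\to M_n$. These two maps induce mutually inverse isomorphisms
between $\varprojlim M_n$ and $\varprojlim M'_n$.
\end{proof}

From now on, $f:X\to Y$ is a projective morphism of $k$-schemes of finite type.
To prove that a higher direct image vanishes, it suffices to prove that the
cohomology vanishes over the inverse image of every affine open subset of $Y$.
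So in the proofs we assume that $Y$ is affine, and we consider $H^i(X,-)$.

\begin{thm}\label{t-Kodaira}
If $A$ is an $f$-ample invertible sheaf, then
\[
R^if_*(W\Omega_X^N\otimes_{W\MO_X}\underline A)=0\qquad\text{for }i>0.
\]
\end{thm}

\begin{proof}
Tensoring with the invertible module $\underline A$ is exact and commutes with
limits. So Proposition \ref{p-basic} gives sequences as in Lemma \ref{l-key},
with
\[
M_n=\omega_n\otimes_{W\MO_X}\underline A,\qquad
G_n=(F_X^n)_*(\omega\otimes A^{p^n}),
\]
and $\varprojlim M_n=W\Omega_X^N\otimes\underline A$. The map $G_{n+1}\to G_n$
is surjective with kernel $(F_X^n)_*(B\otimes A^{p^n})$, where $B:=\Ker C$ is a
coherent $\MO_X$-module. Conditions (i) and (ii) hold on affine open sets for
all $n$, by coherence. They hold on $X$ for large $n$, by Serre vanishing for
$\omega$ and $B$.
\end{proof}

\subsection{Kawamata--Viehweg vanishing}\label{ss-KV}

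For a $\Q$-divisor, the sheaves $\omega$ and $B$ are replaced by finitely many
coherent sheaves.

\begin{lem}\label{l-Serre}
Let $Y$ be affine and let $A$ be an $f$-ample $\Q$-divisor. There is $m_0$ such
that the following hold for $m\geq m_0$, for $U=X$ and for every affine open
set $U$.
\begin{enumerate}
\item $H^i(U,\omega(\ru{mA}))=0$ for $i>0$.
\item If $\Supp\{A\}$ is simple normal crossing, then
\[
C:H^0(U,\omega(\ru{pmA}))\to H^0(U,\omega(\ru{mA}))
\]
is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\ell>0$ with $\ell A$ integral, and put $L:=\MO_X(\ell A)$. Write
$m=q\ell+r$ with $0\leq r<\ell$. Then
$\omega(\ru{mA})=\omega(\ru{rA})\otimes L^q$, and Serre vanishing gives (1).

The divisor $p\ru{mA}-\ru{pmA}$ is supported on $\Supp\{A\}$, and its
coefficients lie in $\{0,\dots,p-1\}$. In particular, $C$ induces a map
\[
C_m:(F_X)_*\bigl(\omega(\ru{pmA})\bigr)\to\omega(\ru{mA}).
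\]
We claim that $C_m$ is surjective under the hypothesis of (2). At a closed
point, choose a local equation $g$ of $\ru{mA}$ and regular parameters
$z_1,\dots,z_N$ with $\Supp\{A\}\subset\{z_1\cdots z_N=0\}$. Then
\[
g^{-p}(z_1\cdots z_N)^{p-1}\,dz_1\wedge\dots\wedge dz_N
\]
is a section of $\omega(\ru{pmA})$. Its image is the generator
$g^{-1}dz_1\wedge\dots\wedge dz_N$ of $\omega(\ru{mA})$, which proves the
claim. By the projection formula, $\Ker C_m\simeq(\Ker C_r)\otimes L^q$. Serre
vanishing for the $\ell$ coherent sheaves $\Ker C_r$ now gives (2).
\end{proof}

\begin{thm}\label{t-KV}
If $A$ is an $f$-ample $\Q$-divisor and $\Supp\{A\}$ is simple normal crossing,
then
\[
R^if_*\sHom_{W\MO_X}(W\MO_X(-A),W\Omega_X^N)=0\qquad\text{for }i>0.
\]
\end{thm}

\begin{proof}
Since $\sHom$ commutes with limits in the second variable, the sheaf in
question is $\varprojlim M_n$, with $M_n$ as in Proposition \ref{p-twisted}.
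Apply Lemma \ref{l-key}. Its hypotheses (i) and (ii) are the case $m=p^n$ of
Lemma \ref{l-Serre}.
\end{proof}

The next result gives Theorem \ref{main2}(2) and, for integral $A$,
Theorem \ref{main1}(2). The argument is that of \cite[Theorem 4.17]{Tan22} in
the smooth case.

\begin{thm}\label{t-minus}
If $X$ is projective over $k$ and $A$ is an ample $\Q$-divisor, then there is
$t\geq0$ such that $p^tH^j(X,W\MO_X(-A))=0$ for $j<N$.
\end{thm}

\begin{proof}
By Lemma \ref{l-Serre}(1) and Serre duality on $X$, there is $t$ such that
$H^j(X,\MO_X(-\ru{p^eA}))=0$ for $e\geq t$ and $j<N$. Filtered by components,
the abelian sheaf $E_n:=W_n\MO_X(-p^tA)$ has graded pieces
$\MO_X(-\ru{p^eA})$ with $t\leq e<t+n$. So $H^j(X,E_n)=0$ for $j<N$, and $E_n$
has no higher cohomology on affine open sets. The maps $E_{n+1}(U)\to E_n(U)$
are surjective, as one sees by appending a zero component.
Lemma \ref{l-Milnor} gives $H^j(X,W\MO_X(-p^tA))=0$ for $j<N$. Finally,
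multiplication by $p^t=V^tF^t$ on $W\MO_X(-A)$ factors through
$W\MO_X(-p^tA)$.
\end{proof}

Theorems \ref{main1} and \ref{main2} are now proved.

\subsection{Arbitrary fractional parts}\label{ss-general}

The normal crossing hypothesis does not appear in the statements of
\cite[Theorem 4.15, Corollary 4.16]{Tan22}, although the covering used to prove
them requires it. We show that it is indeed unnecessary. The additional input
is the following lemma (\cite[Lemma 13.1]{Gab04},
\cite[Proposition 2.14]{BB11}).
\begin{quote}
Let $T$ be a finitely generated module over a noetherian $\F_p$-algebra $S$.
If $\kappa:T\to T$ is additive and $\kappa(s^p\xi)=s\kappa(\xi)$ for all
$s\in S$ and $\xi\in T$, then $\kappa^e(T)$ is independent of $e\gg0$.
\end{quote}

\begin{thm}\label{t-general}
The conclusion of Theorem \ref{t-KV} holds for every $f$-ample $\Q$-divisor
$A$.
\end{thm}

\begin{proof}
\emph{Step 1: in Lemma \ref{l-key}, one may replace \textup{(ii)} by the
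condition that $\{G_n(U)\}$ is Mittag--Leffler.}
As before, we may assume $t=0$, so that the sequences are exact on sections
over $U$. By Lemma \ref{l-Milnor}, it suffices to prove that the images of the
$M_s(U)$ in $M_n(U)$ stabilise as $s\to\infty$. We use induction on $n$, the
case $n=0$ being trivial. Choose $m\geq n$ and then $m'\geq m$ such that
$M_m(U)\to M_n(U)$ and $G_{m'}(U)\to G_m(U)$ have the stable images.

Take $x\in M_{m'+1}(U)$ and $s\geq m'$. Some $y\in M_{s+1}(U)$ has the same
image as $x$ in $G_m(U)$. Thus the image of $x$ minus that of $y$ in
$M_{m+1}(U)$ is $\iota z$ for some $z\in M_m(U)$. Some $z'\in M_s(U)$ has the
same image as $z$ in $M_n(U)$. Then $x$ and $y+\iota z'$ have the same image in
$M_{n+1}(U)$, which completes the induction.

\smallskip
\emph{Step 2: if $Y$ is affine, and $U$ is $X$ or an affine open set, then
$\{H^0(U,\omega(\ru{p^nA}))\}_n$ is Mittag--Leffler.}
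Choose $\ell>0$ with $\ell A$ integral, and put
\[
S:=\bigoplus_{q\geq0}H^0(U,\MO_X(q\ell A)),\qquad
T:=\bigoplus_{m\geq0}T_m,
\]
where $T_m:=H^0(U,\omega(\ru{mA}))$. The scheme $U$ is projective over an
affine scheme of finite type over $k$, namely $Y$ or $U$ itself, and $\ell A$
is relatively ample. Hence $S$ is a finitely generated $k$-algebra and $T$ is a
finitely generated $S$-module. Define $\kappa$ to be $C:T_{pm}\to T_m$ in
degrees divisible by $p$, and zero in the other degrees. Then
$\kappa(s^p\xi)=s\kappa(\xi)$, so $\kappa^e(T)$ stabilises. Its part of degree
$p^n$ is $C^e(T_{p^{n+e}})$, as required.

\smallskip
The theorem follows from these two steps, Proposition \ref{p-twisted} and
Lemma \ref{l-Serre}(1).
\end{proof}

\end{document}
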